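# Universality, rigidity and uniqueness of preduals of group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Banach space with separable dual embeds in a predual of $\ell^1(\mathbb Z)$ for which convolution is separately weak\*-continuous. For a countably infinite group that is residually finite, linear or virtually torsion-free, the same holds exactly when infinitely many conjugacy classes are finite. Otherwise every predual is $c_0$-saturated. We also show that the group algebra of every countably infinite group has continuum many preduals, whereas some uncountable groups have only one.

## 1. Introduction

Scalars are complex. For a discrete group $G$, a **predual** of $A=\ell^1(G)$ is a closed subspace $E\subseteq\ell^\infty(G)$, invariant under left and right translations, such that the canonical map $\iota:A\to E^*$ is bijective. Preduals correspond to the weak\* topologies that make convolution separately continuous. A predual is **isometric** if $\iota$ is an isometry.

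### Previous results

Daws [D] asked whether $c_0(\mathbb Z)$ is the only predual of $\ell^1(\mathbb Z)$. Daws, Pham and White proved that $c_0(G)$ is the only predual making the coproduct weak\*-continuous [DPW1], and that the analogue fails for semigroups [DPW2].

Daws, Haydon, Schlumprecht and White [DHSW] then constructed continuum many preduals of $\ell^1(\mathbb Z)$, including non-isometric ones and ones not isomorphic to $c_0$. They began the Banach space classification of these preduals. They left open which spaces occur, and even whether the Szlenk index can be arbitrarily large. They also raised the existence of exotic preduals for other countable groups. Tarbard [T] approached the classification through the Bourgain–Delbaen method [BD]. To my knowledge, the results of [DHSW] have remained the strongest.

If the multiplication is ignored, Freeman, Odell and Schlumprecht [FOS] proved that every space with separable dual embeds in a space whose dual is isomorphic to $\ell^1$.

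### New results

Let $\Delta(G)$ be the FC-centre of $G$, the union of its finite conjugacy classes. Say that $G$ has property **(S)** if, for every finite $H\subseteq G$, there is a finite conjugacy class $C$ such that $C\cap H=\emptyset$ and $c^{-1}c'\notin H$ for all distinct $c,c'\in C$. Every group with infinite centre, in particular $\mathbb Z$, has (S).

**Theorem A (universality).** *Let $G$ be countable with (S). A Banach space embeds isomorphically in a predual of $\ell^1(G)$ if and only if its dual is separable. Moreover, $\ell^1(G)$ has isometric preduals of arbitrarily large countable Szlenk index.*

In particular, $\ell^1(\mathbb Z)$ has uncountably many mutually non-isomorphic preduals, and one of its preduals contains Hilbert space.

**Theorem B (rigidity).** *Let $G$ be countably infinite with $\Delta(G)$ finite. Every predual of $\ell^1(G)$ is isomorphic to a space whose dual is isometric to $\ell^1$. Hence each of its closed infinite-dimensional subspaces contains $c_0$. If $\Delta(G)=\{e\}$, every predual is isometric.*

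**Corollary C.** *For a countably infinite group $G$ that is residually finite, linear or virtually torsion-free, the following are equivalent:*

1. *$\Delta(G)$ is infinite.*
2. *Every space with separable dual embeds in a predual of $\ell^1(G)$.*
3. *$\ell^2$ embeds in a predual of $\ell^1(G)$.*

**Theorem D (uniqueness).**

1. *For every countably infinite $G$, the algebra $\ell^1(G)$ has exactly continuum many preduals.*
2. *Every group embeds in a group $G$ for which $c_0(G)$ is the only predual of $\ell^1(G)$.*

Sections 2–5 prove Theorem A. We adapt the block decomposition of functionals from [FOS]. The new obstacle is multiplication. An embedding of $\ell^2$ forces the point masses to have weak\* cluster points of norm greater than one, yet all products of these cluster points must stay uniformly bounded. Theorem B shows that this is sometimes impossible. Under (S), we achieve it by inserting central averaging factors that suppress most terms of every product (Lemma 4.1).

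**Conventions.** We identify $g$ with $\delta_g$ and write convolution as juxtaposition. We put $\chi(x)=\sum_g x(g)$. On a countable group we fix a symmetric, subadditive, integer-valued length $|\cdot|$ with finite balls. We use B. H. Neumann's lemma [N]: a subgroup of finite index cannot be covered by finitely many cosets of subgroups of infinite index.

## 2. Expansions of functionals

A subspace of a predual of $\ell^1(G)$, for countable $G$, clearly has separable dual. Conversely, let $Y^*$ be separable.

By Zippin's theorem [Z], $Y$ embeds in a space with a shrinking basis. For complex scalars, take a real embedding $J$ and use $y\mapsto Jy-iJ(iy)$ into the complexification. We may therefore assume that $Y$ has a normalized shrinking basis $(e_j)$ with contractive interval projections. Then $(e_j^*)$ is a normalized basis of $Y^*$ with contractive interval projections. Put
$$K=\{x\in Y^*:\ \|x\|\le1,\ \ x(e_j)\in2^{-j-3}(\mathbb Z+i\mathbb Z)\text{ for all }j\}.$$
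Each coordinate takes finitely many values on $K$. The set $K$ is compact for coordinatewise convergence and closed under restriction to intervals.

The **break points** of $x\in K$ are defined by setting $k_0=0$ and letting $k_{i+1}$ be the least $k>k_i$ with $\|x|_{(k_i,k]}\|>1/2$, if there is one. There are finitely many, since the tails of $x$ tend to zero.

A **node** is a nonzero finitely supported $t\in K$ whose last break point is $\max\operatorname{supp}t$. Enumerate the nodes as $t_1,t_2,\dots$ so that $j_n=\max\operatorname{supp}t_n$ is nondecreasing. Then $j_n\to\infty$.

Given $0\ne x\in K$, let $d\ge0$ be least with $\|2^dx\|>1/2$. Then $2^dx\in K$. If $k$ is its last break point, then $(2^dx)|_{[1,k]}$ is a node and $\|x|_{(k,\infty)}\|\le2^{-d-1}$. Repeating with this remainder gives the finite or infinite **expansion**
$$x=\sum_i2^{-d_i}t_{n_i},\qquad 0\le d_1<d_2<\cdots,\quad n_1<n_2<\cdots,$$
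whose terms have successive supports. In commuting variables $U_n,V_n$, define
$$B(x)=\sum_i2^{-d_i}V_{n_1}\cdots V_{n_{i-1}}U_{n_i},\qquad B(0)=0 .$$

If $x\neq0$ has finite support, its **level** is the last $n_i$, and $x^-$ denotes $x$ with its last nonzero coordinate deleted. The level of $0$ is $0$. Passing from $x$ to $x^-$ strictly lowers the level.

For any $x\in K$, let $x^{[m]}$ be its longest finite initial segment of level at most $m$. Thus $x^{[0]}=0$, and for $m\geq1$ the vector $x^{[m]}$ depends only on the first $j_m$ coordinates of $x$. Let $\sigma_n$ be the substitution $U_n\mapsto B(t_n^-)$, fixing the other variables.

**Lemma 2.1.**

(a) $\sup_n|t_n(y)|\ge\|y\|/4$ for $y\in Y$.

(b) Let $x\in K$. If its expansion is finite, then $x^{[m]}=x$ for large $m$. Otherwise, for each $I$, the expansions of $x^{[m]}$ and $x$ have the same first $I$ terms for large $m$.

(c) $B(x^{[n-1]})=\sigma_nB(x^{[n]})$ for $x\in K$ and $n\ge1$.

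*Proof.* (a) If $\|x\|\le1$, rounding the coordinates of $\frac34x$ gives an element of $K$ within $1/8$ of $\frac34x$. So $\sup_{x\in K}|x(y)|\ge\|y\|/2$. Now use $\sum_i2^{-d_i}\le2$.

(b) Deleting a tail that lies beyond the support of the $I$th term does not change the first $I$ steps of the expansion. Indeed, it increases no interval norm and preserves every block that produced a break point in those steps.

(c) If $x^{[n]}$ has level less than $n$, both sides equal $B(x^{[n]})$. Otherwise its last term is $2^{-d}t_n$ for some $d$, and $x^{[n-1]}=(x^{[n]})^-$. As in (b), the earlier terms are unchanged. The new remainder is $2^{-d}t_n^-$. Since $\|t_n^-\|\le1$, its expansion is $2^{-d}$ times that of $t_n^-$. ∎

## 3. Central elements with small squares

**Lemma 3.1.** *Suppose $G$ has (S), $F\subseteq G$ is finite and nonempty, and $\varepsilon>0$. There is a real, central $u\in A$ with finite support $\Omega$ such that:*

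1. *$\|u\|_1=1$, $\chi(u)=0$, $\|u^2\|_1\le\varepsilon$ and $\|u\|_\infty\le\varepsilon$;*
2. *$F$ and the sets $Fg$, $g\in\Omega$, are pairwise disjoint;*
3. *the central element $w=\sum_{g\in\Omega}\operatorname{sgn}u(g)\,g^{-1}$ satisfies $\|uw-e\|_\infty\le\varepsilon$;*
4. *$\inf_v\|vu\|_1=0$, the infimum being over finitely supported central probability measures $v$.*

*Proof.* Choose $b$ with $(3/4)^b\le\varepsilon$ and an even $M\ge2/\varepsilon$. Put $L=2b+1$. Choose classes $C_1,\dots,C_{LM}$ successively by (S). For $C_l$, use the set $H_l$ of products of at most $10L$ elements of
$$F^{\pm1}\cup\bigcup_{k<l}C_k^{\pm1}.$$
Since $C_l$ is a conjugacy class, we also have $cc'^{-1}\notin H_l$ for distinct $c,c'\in C_l$.

Divide the classes into $L$ consecutive packets of $M$ classes. Let $X_i$ be the average of the uniform probability measures on the classes in the first half of packet $i$. Define $X_i'$ in the same way from the second half. These measures are central. Set
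$$u=\frac{X_L-X_L'}2\prod_{i=1}^b\frac{X_{2i-1}X_{2i}+X_{2i-1}X'_{2i}+X'_{2i-1}X_{2i}-X'_{2i-1}X'_{2i}}4 .$$
The signs are of Rudin–Shapiro type: in the square of each factor of the product, four of the sixteen terms cancel. Thus $\|u^2\|_1\le(3/4)^b$. Clearly $\chi(u)=0$. For
$$v=\frac1N\sum_{i=0}^{N-1}X_L^i(X_L')^{N-1-i},$$
telescoping gives $\|vu\|_1\le1/N$. This proves (4).

Consider words $g=g_1\cdots g_L$ with $g_i$ in a class of packet $i$. For two different words $g,g'$, let $i$ be the last position where they differ. Let $l$ be the larger of the class indices of $g_i$ and $g_i'$. Then
$$gg'^{-1}=\alpha\,g_ig_i'^{-1}\beta,$$
where $\alpha$ and $\beta$ involve only earlier packets. So $gg'^{-1}$ is a product of at most $2L$ elements of $\bigcup_{k\le l}C_k^{\pm1}$. However,

$(*)$ $gg'^{-1}$ is not a product of at most $2L$ elements of $F^{\pm1}\cup\bigcup_{k<l}C_k^{\pm1}$.

Otherwise $H_l$ would contain an element of $C_l$, or a quotient of two distinct elements of $C_l$.

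It follows that different words represent different elements, and that $Fg\cap Fg'=\emptyset$. Considering $g_L$ gives $F\cap Fg=\emptyset$. Hence (2) holds. Moreover, $|u|$ is the law of a word with independent letters, the class of each letter being uniform in its packet. Thus $\|u\|_1=1$ and $\|u\|_\infty\le1/M$.

For (3), note that $(uw)(e)=1$. Fix $h\ne e$ and consider all pairs of words with $gg'^{-1}=h$. By $(*)$, the indices $l$ and $i$ are determined by $h$. If $g_i\notin C_l$, then $g_i'\in C_l$ and
$$h=\alpha g_i\beta c^{-1},\qquad c=\beta^{-1}g_i'\beta\in C_l .$$
For a second such pair, marked with tildes, $c^{-1}\tilde c=(\alpha g_i\beta)^{-1}\tilde\alpha\tilde g_i\tilde\beta\in H_l$. Hence $c=\tilde c$ and $\alpha g_i\beta=\tilde\alpha\tilde g_i\tilde\beta$. This forces $g_i$ and $\tilde g_i$ into the same class, since otherwise the later of their classes, say $C_k$, would meet $H_k$.

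So $g_i$ lies in one of at most two classes determined by $h$. Therefore $|(uw)(h)|\le2/M$. ∎

## 4. Products and approximate module maps

### Choice of parameters

Put $\varepsilon_n=100^{-n}$. We choose central elements $u_n,v_n$ of norm one recursively. For a polynomial $p$, write $\hat p$ for its value at $U_k=u_k$, $V_k=v_k$. At stage $n$, make the following choices in order.

- Put $a_n=\widehat{B(t_n^-)}$. It involves only earlier stages, is central, and has norm at most $2$.
- Choose $N_n\ge1$ with $4^n2^{-N_n}\le\varepsilon_n$. Put $\eta_n=2^{-N_n}\varepsilon_n$.
- Choose $\rho_n\ge n$ so that the ball of radius $\rho_n$ supports every monomial of degree at most $nN_n$ in the $u_k,v_k$ with $k<n$.
- Put
$$\varphi_n(g)=\min\Big\{1,\ \Big(1-\frac{\eta_n(|g|-\rho_n)}{\rho_n}\Big)_+\Big\},\qquad F_n=\operatorname{supp}\varphi_n .$$
- Obtain $u_n,\Omega_n,w_n$ from Lemma 3.1 with $F=F_n$ and $\varepsilon=\eta_n/|F_n|$.
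- Taking a product of measures given by Lemma 3.1(4), choose a finitely supported central probability measure $v_n$ with
$$\|v_nu_k\|\le\varepsilon_n\qquad(k\le n).\tag{1}$$

Since $\|u_k^2\|\le1/16$, pairing equal factors gives
$$\|u_{k_1}\cdots u_{k_c}\|\le4^{n-c}\qquad(k_1,\dots,k_c\le n).\tag{2}$$

### The product estimate

Order polynomials coefficientwise. Let $\mathcal P(n,N)$ consist of the polynomials $p$ with
$$0\le p\le B(x_1)\cdots B(x_N)$$
for some $x_1,\dots,x_N\in K$ of level at most $n$. The empty product is $1$.

Such a $p$ involves only $U_1,\dots,U_n$ and $V_1,\dots,V_{n-1}$. It is homogeneous of degree $N$ in the $U$'s, has total degree at most $nN$, and has coefficient sum at most $2^N$. Writing $p=\sum_\mu p_\mu\mu$ as a sum of monomials, put $|p|=\sum_\mu p_\mu\|\hat\mu\|$. Then $\|\hat p\|\le|p|$.

**Lemma 4.1.** *If $p\in\mathcal P(n,N)$, then $|p|\le\min\{3,\,4^n2^{-N}\}$.*

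*Proof.* The second bound follows from (2). For the first, we may assume $N\ge1$ and $p=\prod_lB(x_l)$.

Attach the interval $(n_{i-1},n_i]$ to the $i$th term of each $B(x_l)$, with $n_0=0$. A term of the expanded product chooses an interval $(\alpha_l,\beta_l]$ from each factor. Put $\alpha=\max_l\alpha_l$, and let $c$ be the number of $l$ with $\beta_l\le\alpha$.

*Terms with $c=0$.* Every chosen interval contains $\alpha+1$, so $\alpha$ determines the term. When $\alpha$ increases, no chosen interval moves left and at least one moves right. The coefficients of these terms are therefore distinct nonnegative powers of $1/2$. Their total contribution is at most $2$.

*Terms with $c\ge1$ and fixed $\alpha$.* Here $\alpha\ge1$. The monomial contains $V_\alpha$ and $c$ factors $U_\beta$ with $\beta\le\alpha$. By (1) and (2), its value has norm at most $\varepsilon_\alpha4^{\alpha+1}4^{-c}$.

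In one factor $B(x_l)$, add the coefficients of the terms with left endpoint at most $\alpha$, giving weight $1/4$ to those with right endpoint at most $\alpha$. At most one of these terms has right endpoint greater than $\alpha$. If it is the first term of $B(x_l)$, it is the only term counted, and the sum is at most $1$. Otherwise the sum is at most $\frac12+\frac14\cdot2=1$. Multiplying over $l$, the terms under consideration contribute at most $4^{\alpha+1}\varepsilon_\alpha$.

Thus $|p|\le2+\sum_{\alpha\ge1}4^{\alpha+1}\varepsilon_\alpha<3$. ∎

### The maps

Let $D_n$ be pointwise multiplication by $\varphi_n$. Define finite-rank operators on $A$ by
$$W_nx=D_n(xw_n),\qquad R_nx=D_nx+a_nW_nx .$$
By Lemma 3.1(2), $W_n$ kills the point masses outside $F_n\Omega_n$, and
$$W_n(sg)=\operatorname{sgn}u_n(g)\,\varphi_n(s)\,s\qquad(s\in F_n,\ g\in\Omega_n).$$
Hence $\|W_n\|\le1$ and $\|R_n\|\le\max\{1,\|a_n\|\}\le2$. If $|h|\le\rho_n$, then $W_nh=0$ and $R_nh=h$.

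Let $S$ be left or right multiplication by an element of norm at most one supported in the ball of radius $\rho_n$. Then
$$\|[D_n,S]\|\le\eta_n,\qquad\|[W_n,S]\|\le2\eta_n,\qquad\|[R_n,S]\|\le5\eta_n.\tag{3}$$
It suffices to check this for a translation $S$ applied to a point mass $h$. Such a translation changes $\varphi_n$ by at most $\eta_n$, which gives the first bound. For the second, the coefficients of $hw_n$ have modulus at most one, and each of $hw_n$ and $S(hw_n)=(Sh)w_n$ has at most one support point in $F_n$. The third follows because $a_n$ is central.

Lemma 3.1 also gives, for **every** $s\in G$,
$$\|D_n(su_n)\|\le\eta_n,\qquad\|W_n(su_n)-\varphi_n(s)s\|\le\eta_n.\tag{4}$$

**Lemma 4.2.** *Let $s\in G$ and $p\in\mathcal P(n,N)$. Write $p=p_0+U_np_1+U_n^2p_2$, with $p_0,p_1$ free of $U_n$. Then*
$$\|D_n(s\hat p)-\varphi_n(s)s\hat p_0\|\le2\varepsilon_n,$$
$$\|W_n(s\hat p)-(W_ns)\hat p_0-\varphi_n(s)s\hat p_1\|\le3\varepsilon_n .$$

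*Proof.* If $N\ge N_n$, then (2) bounds each of $\|\hat p\|,\|\hat p_0\|,\|\hat p_1\|$ by $4^n2^{-N}\le\varepsilon_n$, and both estimates follow.

If $N<N_n$, then (3) applies to multiplication by the value of each monomial of $p_0$ and $p_1$. By (3), (4) and $\|u_n^2\|\le\eta_n$, each monomial of $p$ produces errors of at most $2\eta_n$ and $3\eta_n$ respectively. The coefficient sum of $p$ is at most $2^{N_n}$. ∎

## 5. Proof of Theorem A

### 5.1. Following a point mass

Fix $h\in G$ and a starting level $\nu$. We define elements $s_m\in G$, signs $\tau_m$ and polynomials $q_m$ for $m=\nu,\nu-1,\dots,0$. Start with $s_\nu=h$, $\tau_\nu=1$, $q_\nu=1$.

Given the data at level $n$, write $q_n=p_0+U_np_1+U_n^2p_2$ as above.

- If $s_n=sg$ with $s\in F_n$ and $g\in\Omega_n$, call $n$ a **jump**, and put
$$s_{n-1}=s,\qquad\tau_{n-1}=\tau_n\operatorname{sgn}u_n(g),\qquad q_{n-1}=\varphi_n(s)B(t_n^-)p_0 .$$
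- Otherwise put
$$s_{n-1}=s_n,\qquad\tau_{n-1}=\tau_n,\qquad q_{n-1}=\varphi_n(s_n)\big(p_0+B(t_n^-)p_1\big).$$

The substitution $\sigma_n$ preserves order and products, and $p_0+B(t_n^-)p_1\le\sigma_nq_n$. Also $t_n^-=t_n^{[n-1]}$. Lemma 2.1(c) and downward induction therefore give
$$0\le q_m\le\prod_{\text{jumps }n>m}B(t_n^{[m]}).\tag{5}$$

Put $z_m=\tau_ms_m\hat q_m$. By (5) and Lemma 4.1, $\|z_m\|\le3$. By Lemma 4.2, $\|R_nz_n-z_{n-1}\|\le8\varepsilon_n$; here we use that $\varphi_n(s_n)=0$ at a jump, and $W_ns_n=0$ otherwise. Thus, for $1\le m<\nu$,
$$\|R_{m+1}\cdots R_\nu h-z_m\|\le\sum_{n>m}2^{n-m-1}\,8\varepsilon_n\le\varepsilon_m.\tag{6}$$
In particular, $Q_{m,\nu}=R_{m+1}\cdots R_\nu$ has norm at most $4$.

For fixed $h$, the data above and the vector $Q_{m,\nu}h$ do not depend on $\nu$ once $\nu$ is large. From now on we use these limiting data, written $s_m(h)$, $q_m(h)$ and $z_m(h)$. Note that
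$$z_m(h)\ne0\ \Longrightarrow\ s_m(h)\in F_{m+1}.\tag{7}$$

The strong limits $P_m=\lim_\nu Q_{m,\nu}$, $m\geq1$, exist. They have finite rank and norm at most $4$. They satisfy $P_m=Q_{m,n}P_n$ for $m<n$, and $P_m\to I$ strongly. Define the separable space
$$E=\overline{\bigcup_mP_m^*(\ell^\infty(G))},$$
where the union is increasing.

### 5.2. Translation invariance

Let $S$ be a left or right translation. For large $n$, telescoping and (3) give
$$\|P_nS-SP_n\|\le80\sum_{k>n}\eta_k .$$
Hence $P_mS=\lim_nQ_{m,n}SP_n$ in operator norm. Taking adjoints shows that $S^*E\subseteq E$.

### 5.3. The dual of $E$ is $\ell^1(G)$

We have $\|x\|=\lim_m\|P_mx\|\le4\|\iota x\|$. So $\iota$ is injective with closed range. Let $\mathcal L$ be the weak\* closure of $\iota(G)$ in $E^*$.

It suffices to prove that $\mathcal L\subseteq\iota(A)$. Indeed, $E$ embeds isometrically in $C(\mathcal L)$, so every functional on $E$ is represented by a measure on $\mathcal L$. If $\mathcal L\subseteq\iota(A)$, then $\mathcal L$ is norm separable. Its norm and weak\* Borel sets then coincide, since closed balls are weak\* closed. The representing integral is therefore a Bochner integral, and it lies in $\iota(A)$.

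Let $\Phi\in\mathcal L$. As $E$ is separable, $\Phi=\lim_k\iota h_k$ weak\* for some sequence $(h_k)$ in $G$. The limits $y_m=\lim_kP_mh_k$ exist in norm. They satisfy $\|y_m\|\le4$ and $y_m=Q_{m,n}y_n$.

Suppose a subsequence of $(y_n)$ converges in norm to $y$. Along it,
$$\|P_my-y_m\|\le4\|P_ny-y_n\|\to0 .$$
So $P_my=y_m$ for all $m$, which means $\Phi=\iota y$. It remains to show that $(y_m)$ is relatively norm compact.

Pass to a diagonal subsequence of $(h_k)$ such that, for each $m$:

- the number of jumps of $h_k$ above $m$ tends to a limit $J_m\in\{0,1,\dots,\infty\}$;
- $s_m(h_k)$ is eventually constant or leaves every finite set.

The sequence $(J_m)$ is nonincreasing. By (6), $\|y_m-z_m(h_k)\|\le2\varepsilon_m$ for large $k$.

If every $J_m$ is infinite, then (5) and the second bound of Lemma 4.1 give $z_m(h_k)\to0$ for each $m$. Thus $y_m\to0$.

Otherwise there are $m_0$ and $N<\infty$ with $J_m=N$ for all $m\ge m_0$. For each such $m$ and all large $k$, there are no jumps in $(m_0,m]$, so $s_m(h_k)=s_{m_0}(h_k)$. If these elements leave every finite set, (7) again gives $y_m\to0$. We may therefore assume that they eventually equal a fixed $s$.

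For large $k$, the jumps $n>m_0$ of $h_k$ specify $N$ nodes $t_n$. After passing to a subsequence, these converge coordinatewise to $x_1,\dots,x_N\in K$. Each coordinate is eventually constant. So, for each $m\ge m_0$ and all large $k$,
$$0\le q_m(h_k)\le\prod_{l=1}^NB(x_l^{[m]}).$$

Fix $I$. Let $Z_I$ be the finite-dimensional span of the elements $s\hat\mu$, where $\mu$ is a product of one of the first $I$ monomials of each $B(x_l)$. In any expansion, the terms after the $I$th have coefficient sum at most $2^{1-I}$. Lemma 2.1(b) now gives, for all large $m$,
$$\operatorname{dist}(y_m,Z_I)\le2\varepsilon_m+N2^{N-I}.$$
Since $I$ is arbitrary and $(y_m)$ is bounded, $(y_m)$ is totally bounded. Thus $E$ is a predual.

### 5.4. The embedding of $Y$

Put $\xi_n=t_n-t_n^-$, a multiple of $e^*_{j_n}$ of norm at most one. For $h\in G$, define
$$\Lambda(h)=\sum_n\chi(W_nP_nh)\,\xi_n\in Y^* .$$
This sum is finite. Let $p_0,p_1$ be obtained from $q_n(h)$ as before. By (6) and Lemma 4.2, the $n$th coefficient is within $4\varepsilon_n$ of
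$$c_n=\tau_n\big(\chi(W_ns_n)\chi(\hat p_0)+\varphi_n(s_n)\chi(\hat p_1)\big).$$
Consequently
$$\Big\|\Lambda(h)-\sum_nc_n\xi_n\Big\|\le\frac4{99}<\frac1{20}.\tag{8}$$

Recall that $\chi$ is multiplicative, with $\chi(u_k)=0$ and $\chi(v_k)=1$. If $h$ has no jumps, all $c_n$ vanish. Otherwise let $n'$ be the highest jump and $n''$ the next highest, with $n''=0$ if there is only one. Put $t=t_{n'}$ and $\tau=\tau_{n'-1}$.

For $n>n'$, we have $W_ns_n=0$ and $p_1=0$, so $c_n=0$. At the jump $n''$, we have $\varphi_n(s_n)=0$, and every monomial of $p_0$ contains a $U$. Below $n''$, every monomial of $p_0$ and $p_1$ contains a $U$. So $c_n=0$ for $n\le n''$ as well.

For $n''\le m<n'$, the polynomials are linear in the $U$'s, so the recursion discards no terms. Lemma 2.1(c) gives
$$q_m=\theta_mB(t^{[m]}),\qquad0\le\theta_{n''}\le\dots\le\theta_{n'-1}\le1,$$
where $\theta_m$ is the product of the cutoff factors used so far. We claim that
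$$c_n\xi_n=\tau\theta_{n-1}\big(t^{[n]}-t^{[n-1]}\big)\qquad(n''<n\le n').\tag{9}$$
For $n=n'$, this is immediate from the jump rule. For $n<n'$, both sides vanish unless $t^{[n]}$ has level $n$. In that case its last term is some $2^{-d}t_n$. Then $c_n=\tau\theta_{n-1}2^{-d}$ and $t^{[n]}-t^{[n-1]}=2^{-d}\xi_n$, which proves (9).

Summing by parts,
$$\tau\sum_nc_n\xi_n=\theta_{n''}\big(t-t^{[n'']}\big)+\sum_{n''<m<n'}(\theta_m-\theta_{m-1})\big(t-t^{[m]}\big).$$
Each $t-t^{[m]}$ is a tail of $t$, so the right side has norm at most one. By (8), $\|\Lambda(h)\|\le2$ for all $h$.

If $h\in\Omega_n$, then $\varphi_k(h)=1$ for $k>n$. The only jump is $n$, it leads to $s_{n-1}=e$, and every $\theta_m$ equals $1$. Thus $\Lambda(h)$ is within $1/20$ of $\pm t_n$.

Define $(Ty)(h)=\Lambda(h)(y)$. By Lemma 2.1(a),
$$\tfrac15\|y\|\le\|Ty\|_\infty\le2\|y\|.$$
For finitely supported $y$, the sum $Ty=\sum_n\xi_n(y)P_n^*W_n^*\chi$ is finite and lies in $E$. By density, $T$ embeds $Y$ in $E$. This proves the first assertion of Theorem A.

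### 5.5. Isometric preduals

Let $\mathcal F$ be a compact hereditary family of finite subsets of $\mathbb N$ containing all singletons. Such families have arbitrarily large countable Cantor–Bendixson rank; the Schreier families are examples. Let $Y$ be the completion of $c_{00}$ under
$$\|y\|=\sup_{F\in\mathcal F}\Big|\sum_{j\in F}y_j\Big|.$$

In Section 2, use $K=\{1_F:F\in\mathcal F\}\subseteq B_{Y^*}$ instead. Declare every nonzero element of $K$ to be a node, with a one-term expansion, so that $B(t_n)=U_n$. This $K$ is compact and closed under restrictions, and Lemma 2.1 is immediate. Sections 4 and 5.1–5.4 apply unchanged.

Now $\|a_n\|\le1$, so all $R_n$ and $P_m$ are contractions. Hence $\iota$ is isometric. The weak\* compact set $K$ is $1$-separated in norm. Therefore the Szlenk index of $Y$, and hence of $E$, is at least the Cantor–Bendixson rank of $\mathcal F$. This completes the proof of Theorem A. ∎

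## 6. Rigidity

The norm identity (10) below is the mechanism behind Willis's ultraprime group algebras [W].

**Lemma 6.1.** *Let $H$ be a group with $\Delta(H)=\{e\}$. Let $\mathcal A$ be a twisted group algebra: it has an isometric $\ell^1$-basis $(v_\gamma)_{\gamma\in H}$ with $v_\gamma v_{\gamma'}\in\mathbb Tv_{\gamma\gamma'}$. The unit ball of $\mathcal A$ is closed in every weak\* topology making multiplication separately continuous.*

*Proof.* Let $F\subseteq H$ be finite. For $s,s',t,t'\in F$ with $s\ne s'$, the solutions $\gamma$ of $s\gamma t=s'\gamma t'$ form at most one coset of the centralizer of $s'^{-1}s$. This centralizer has infinite index. By Neumann's lemma, some $\gamma$ makes $(s,t)\mapsto s\gamma t$ injective on $F\times F$. Approximation by finitely supported elements gives
$$\sup_\gamma\|xv_\gamma y\|=\|x\|\,\|y\|\qquad(x,y\in\mathcal A).\tag{10}$$

The weak\* closure of the unit ball is bounded, and it is closed under multiplication by separate continuity. If $M$ is the supremum of the norm on it, then (10) gives $M^2\le M$. So $M=1$. ∎

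**Proof of Theorem B.** If $\Delta=\Delta(G)$ is trivial, Lemma 6.1 and the bipolar theorem show that every predual is isometric.

For finite $\Delta$, write the identity of the finite-dimensional $*$-algebra $\mathbb C\Delta$ as a sum of orthogonal minimal projections $q_i$. Then $A=\bigoplus_{i,j}q_iAq_j$, with weak\*-continuous coordinate projections.

For a coset $\gamma=\Delta g$, the space
$$q_i\ell^1(\gamma)q_j=q_i\,\mathbb C\Delta\,(gq_jg^{-1})\,g$$
has dimension at most one. If nonzero, it is spanned by some $v$ with $v^*v=q_j$ and $vv^*=q_i$. Left multiplication by $v^*$ is then an isomorphism and weak\* homeomorphism of $q_iAq_j$ onto $q_jAq_j$.

Fix $q=q_j$. The cosets $\gamma$ with $q\ell^1(\gamma)q\ne0$ form a subgroup $H$ of $G/\Delta$. It has finite index, because it contains the image of the centralizer of $\Delta$. An element with finite conjugacy class in $H$ therefore lifts to one with finite conjugacy class in $G$. So $\Delta(H)$ is trivial.

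Choose spanning elements $v_\gamma$ as above. Then $v_\gamma v_{\gamma'}\in\mathbb Tv_{\gamma\gamma'}$. Each has $\|v_\gamma\|_2^2=q(e)$ and is supported on its own coset, of size $|\Delta|$. Thus $qAq$, with an equivalent norm, is an algebra as in Lemma 6.1, and that norm is a dual norm.

Adding these norms over the finitely many summands gives an equivalent norm on $A$ that is isometric to $\ell^1$ and is dual to an equivalent norm on $E$.

That such a space is $c_0$-saturated is due to Fonf [F]. We include a proof for complex scalars. Let $(f_n)$ be the unit vector basis of $E^*=\ell^1$, so that $\|z\|=\max_n|f_n(z)|$ for $z\in E$. Put
$$\|z\|'=\sup_n(1+1/n)|f_n(z)|.$$
Since the maximum above is attained, $\|z\|'\le1$ implies $\|z\|<1$.

In a closed infinite-dimensional subspace, we choose $z_1,z_2,\dots$ so that all signed partial sums have $\|\cdot\|'\le1$. Given $z_1,\dots,z_{k-1}$, take $n_k\ge k$ with $(1+1/n_k)\|\sum_{i<k}\pm z_i\|<1$ for all signs. Take $z_k\ne0$ killed by $f_1,\dots,f_{n_k}$, and scale it so that
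$$\max_\pm\ \sup_{n>n_k}(1+1/n)\Big|f_n\Big(\sum_{i\le k}\pm z_i\Big)\Big|=1 .$$
Some signed sum of length $k$ then has norm at least $k/(k+1)$.

The series $\sum z_k$ is weakly unconditionally Cauchy. If it converged unconditionally, its signed partial sums would be relatively compact. They would have a limit point $z$ with $\|z\|'\le1=\|z\|$, which is impossible. By the Bessaga–Pełczyński theorem, the subspace contains $c_0$. ∎

**Proof of Corollary C.** The implication (2)⇒(3) is trivial, and Theorem B gives (3)⇒(1). By Theorem A, it remains to verify (S) when $\Delta=\Delta(G)$ is infinite. Fix a finite $H\subseteq G$.

If $G$ is residually finite, take a finite-index normal subgroup $N$ with $N\cap H\subseteq\{e\}$. Any nontrivial conjugacy class of $G$ in $N\cap\Delta$ works.

In the other two cases, $G$ has a finite-index subgroup with infinite centre. If $G$ is virtually torsion-free, take the centralizer of an element of $\Delta$ of infinite order. If $G$ is linear, finitely many elements of $\Delta$ span the linear span of $\Delta$. So the centralizer of $\Delta$ has finite index, and its intersection with $\Delta$ is infinite and central in it.

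Passing to the normal core, we obtain an infinite abelian normal subgroup $Z$ on which $G$ acts through a finite group $Q$. Consider the finitely many endomorphisms $z\mapsto\alpha(z)$ and $z\mapsto\alpha(z)^{-1}\beta(z)$ of $Z$, where $\alpha,\beta\in Q$. Those with finite image all kill some finite-index subgroup $Z_1$. The others have kernels of infinite index. By Neumann's lemma, there is $z\in Z_1$ that none of the latter sends into $H$. The conjugacy class $Qz$ works. ∎

## 7. Proof of Theorem D

### 7.1. Countable groups

Choose $g_n\in G$ successively so that:

- the finite sets $G_n=\{sg_nt:|s|+|t|\le2n\}$ are pairwise disjoint;
- if $|x|,|y|\le4n$ and $g_n^{-1}xg_n=y$, then $x=y$.

To do this, work in the finite-index subgroup centralizing the elements of $\Delta(G)$ of length at most $4n$. We must avoid finitely many points and finitely many cosets of centralizers of infinite index. Neumann's lemma permits this.

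For $h=sg_nt$ with $|s|+|t|\le2n$, put $\pi(h)=st$. This is well defined: if $sg_nt=s'g_nt'$, the second condition gives $s'^{-1}s=t't^{-1}$. Let $\ell(h)$ be the least possible value of $|s|+|t|$. For $|\lambda|<1$, define an operator $T$ on $A$ by
$$Th=\lambda\,\big(1-\ell(h)/n\big)_+\,\pi(h)\quad(h\in G_n),\qquad Th=0\quad\Big(h\notin\bigcup_nG_n\Big).$$
Since $\|T\|<1$, the operator $I-T$ is invertible. Hence $A$ is canonically the dual of
$$E_\lambda=(I-T^*)^{-1}c_0(G).$$

Let $S$ be left or right translation by $r$, and let $n\ge|r|$. Suppose one of $h,Sh$ lies in $G_n$ with $\ell<n$. Then both lie in $G_n$, their $\ell$-values differ by at most $|r|$, and $\pi(Sh)=S\pi(h)$. So $\|(TS-ST)h\|\le|r|/n$. It follows that $(TS-ST)h\to0$ as $h\to\infty$.

For $f\in E_\lambda$, we therefore have
$$(I-T^*)S^*f=S^*(I-T^*)f+(TS-ST)^*f\in c_0(G).$$
Thus $E_\lambda$ is a predual. In its weak\* topology $g_n\to\lambda e$, because $Tg_n=\lambda e$. So the $E_\lambda$ are distinct.

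Finally, every predual is a closed separable subspace of $\ell^\infty(G)$, and there are only continuum many such subspaces. This proves (1).

### 7.2. Groups with a unique predual

Start with any group. Form the multiple HNN extension with one stable letter for each isomorphism between countable subgroups. Iterate $\omega_1$ times, taking unions at limit stages. Every countable subgroup of the resulting group $G$ lies in some earlier stage. By Britton's lemma [LS], $G$ has the following property.

**(H)** If $H\le G$ is countable and $\theta$ is an isomorphism between subgroups of $H$, then the inclusion of $H$ extends to an embedding of the HNN extension $H*_\theta$ in $G$.

Let $E$ be any predual of $\ell^1(G)$.

*Step 1: if $H\le G$ is countable, then $\ell^1(H)$ is weak\* closed.* For $g\notin H$, apply (H) to $\langle H,g\rangle$ and the identity map of $H$. We obtain $s$ centralizing $H$ such that the elements $s^ngs^{-n}$ are distinct. A summable function commuting with $s$ must vanish at $g$. Hence $\ell^1(H)$ is the commutant of the centralizer of $H$, and so it is weak\* closed.

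It is thus a separable dual space, and the weak\* topology is metrizable on its bounded sets.

*Step 2: if distinct $g_n\in G$ converge weak\* to $a$, then $a=0$.* Suppose $a\ne0$. Put $H=\langle g_1,g_2,\dots\rangle$, so that $a\in\ell^1(H)$. By (H), there is $r$ with $\langle H,r\rangle=H*\mathbb Z$.

By separate continuity and metrizability, we can choose sequences
$$h_n=g_{i_n}\,r\,g_{j_n}\to ara,\qquad h_n'=g_{k_n}\,r\,g_{l_n}\,r\,g_{m_n}\to arara,$$
in which all the indices are distinct.

Each sequence freely generates a free group. Indeed, when a reduced word in its terms is written out, any two consecutive occurrences of $r^{\pm1}$ with opposite signs are separated by some $g_ig_j^{-1}$ or $g_i^{-1}g_j$ with $i\ne j$.

By (H), a single element of $G$ conjugates $h_n$ to $h_n'$ for all $n$. It therefore conjugates $ara$ to $arara$. Normal forms in $H*\mathbb Z$ give
$$\|a\|_p^2=\|ara\|_p=\|arara\|_p=\|a\|_p^3\qquad(p=1,\infty).$$
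So $\|a\|_1=\|a\|_\infty=1$. That is, $a=cg$ with $|c|=1$ and $g\in H$.

Every $z\in\mathbb TH$ is now the weak\* limit of the points $za^{-1}g_n\in\mathbb TH$, which are eventually at distance $2$ from $z$. However, the weak\* closure of $\mathbb TH$ is compact and norm separable. It is covered by countably many weak\* closed sets of diameter less than $1$, namely small balls for the equivalent dual norm. By Baire's theorem, one of these contains a nonempty relatively open subset of the closure. This subset meets $\mathbb TH$, a contradiction.

*Step 3.* Suppose $f\in E\setminus c_0(G)$. Choose distinct $g_n$ with $|f(g_n)|$ bounded away from zero. By Step 1, a subsequence converges weak\*, and its limit is nonzero. This contradicts Step 2.

Hence $E\subseteq c_0(G)$. Since $E$ is closed and separates the points of $c_0(G)^*$, we get $E=c_0(G)$. ∎

## 8. Remaining questions

Theorem A determines the subspaces of preduals of $\ell^1(\mathbb Z)$, but not the isomorphism types of the preduals themselves. I do not know whether each must contain $c_0$. I also do not know whether (S) can be replaced, for all countable groups, by the assumption that $\Delta(G)$ is infinite.
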